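\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Comm}{Comm}

\title{Selflessness from Powers averaging along a single element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22D25, 46L54}

\begin{document}

\begin{abstract}
We show that all reduced twisted group $C^*$-algebras of a discrete group are completely selfless as soon as Powers averaging can be carried out along the powers of one element at a logarithmic rate. As applications, we obtain complete selflessness, for every twist, of inner $C^*$-selfless groups and of the abstract commensurators of groups with property PHP.
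\end{abstract}

\maketitle

\section{Introduction}

Selflessness was introduced by Robert \cite{Rob25} as a norm version of Popa's free independence theorem for $\mathrm{II}_1$-factors. A selfless tracial $C^*$-algebra is simple, has a unique trace, and has stable rank one and strict comparison. Conversely, for simple, infinite-dimensional algebras with a unique trace, strict comparison by that trace implies selflessness \cite{Rob26}.

A central open problem asks whether $C^*_\red(G)$ is selfless for every nontrivial $C^*$-simple group $G$; see \cite[Problem~XCI]{STW} and \cite{Bel,KE}. By theorems of Haagerup and Kennedy \cite{Haa,Ken}, $C^*$-simplicity is equivalent to the averaging property of Powers \cite{Pow}: finitely many nontrivial group elements can be made simultaneously small in norm by averaging their conjugates. The problem is therefore whether Powers averaging implies selflessness.

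The principal positive results use further structure. Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP} combined rapid decay with a quantitative absence of mixed identities, and Raum, Thiel and Vilalta \cite{RTV} extended their theorem to twisted group algebras. Ozawa \cite{Oza} replaced rapid decay by a ping-pong condition, property PHP. It holds for countable acylindrically hyperbolic groups with trivial finite radical and for nontrivial linear groups with trivial amenable radical \cite{Oza,Vig}; for twisted results, see also \cite{FKOP,Vig}. More recently, Amrutam, Klisse and Pagliero \cite{AKP} studied a ping-pong condition for the powers of one element, the cyclic Powers property. They also isolated the \emph{inner $C^*$-selfless} groups, for which selflessness is witnessed by group elements.

In this note we deduce selflessness from an upper bound on Powers averages alone. Averaging along the powers of one element goes back to Bekka, Cowling and de la Harpe \cite{BCH}, whose criterion for $C^*$-simplicity demands decay of order $n^{-1/2}$ along a fixed element of infinite order. We only need logarithmic decay, and the element may depend on $n$ and may be torsion.

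\begin{thmIntro}\label{ThmA}
Let $G$ be a nontrivial discrete group. Assume that for every finite set $F\subseteq G\setminus\{e\}$ and every $\eps>0$ there are $t\in G$ and $n\geq3$ such that
\[
\alpha:=\max_{f\in F}\Big\|\frac1n\sum_{j=0}^{n-1}\lambda(t^{-j}ft^j)\Big\|
\]
satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\alpha\leq\eps(\log n)^{-4}$;
\item[(b)] $\alpha\leq\eps$, and $t$ lies in a subgroup with property PHP, for instance in a nonabelian free subgroup.
\end{itemize}
Then $C^*_\red(G,\sigma)$ is completely selfless for every $\sigma\in Z^2(G,\TT)$.
\end{thmIntro}

The hypothesis involves only the untwisted regular representation $\lambda$, and it holds for all inner $C^*$-selfless groups. These groups are therefore completely selfless for every twist; see Corollary~\ref{Inner}. This contains \cite[Theorem~A]{RTV} and needs no rapid decay.

As in \cite{Oza}, the proof constructs a Toeplitz isometry whose real part lies in the algebra. The new step is to obtain it without ping-pong. A minimax argument turns the norm bound into a subset of $G$ that is sparse along the orbits of $t$. An estimate of Rudelson and Vershynin \cite{RV} then yields unitary functions of $t$ that move this set almost off itself. The same isometries can be transported from a subgroup to a larger group, which gives our second result.

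\begin{thmIntro}\label{ThmB}
Let $\Lambda\leq G$ be a subgroup that has property PHP or satisfies the hypothesis of Theorem~\ref{ThmA}. Assume that $G$ acts freely on a compact Hausdorff space on which $\Lambda$ acts minimally and strongly proximally. Then $C^*_\red(G,\sigma)$ is completely selfless for every $\sigma\in Z^2(G,\TT)$.
\end{thmIntro}

The closest earlier result is the selflessness theorem for crossed products by groups with the cyclic Powers property in \cite{AKP}. In Theorem~\ref{ThmB}, the subgroup need not be normal. For example, the theorem covers the abstract commensurator of every group with property PHP, which extends the result of Basu and Flores \cite{BF} for hyperbolic groups; see Corollary~\ref{Commensurated} and Example~\ref{ExComm}.

We do not solve Problem~XCI in general. We also do not know whether the logarithmic factor in (a) can be dropped, or whether some group satisfies the hypothesis of Theorem~\ref{ThmA} and fails property PHP.

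\section{The proofs}

Cocycles are normalised, and $\otimes$ is the minimal tensor product. The algebra $A=C^*_\red(G,\sigma)$ is generated by the unitaries $u_g\delta_y=\sigma(g,y)\delta_{gy}$ on $\ell^2(G)$, and $\tau$ is its canonical trace. For $C\subseteq G$, let $P_C$ be the projection onto $\ell^2(C)$. Note that $u_gP_Cu_g^*=P_{gC}$.

Recall that $A$ is \emph{selfless} if the diagonal embedding of $A$ into some norm ultrapower $A^\cU$ extends to a state-preserving embedding $\theta$ of a reduced free product $(A,\tau)*(B,\kappa)$ with $B\neq\CC$. It is \emph{completely selfless} if $\theta$ can be chosen such that $\theta\otimes\mathrm{id}$ extends to a $*$-homomorphism $(A*B)\otimes R\to(A\otimes R)^\cU$ for every $C^*$-algebra $R$.

Given $F\subseteq G\setminus\{e\}$, we call $D\subseteq G$ \emph{$F$-separated} if $fD\cap D=\emptyset$ for all $f\in F$. An \emph{$\eps$-isometry into $D$} is an operator $T$ on $\ell^2(G)$ with
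\[
P_DT=T,\qquad\|T^*T-1\|\leq\eps,\qquad\dist(T+T^*,A)\leq\eps .
\]
We say that $(G,\sigma)$ \emph{has separated isometries} if $G$ is infinite and, for all finite $F\subseteq G\setminus\{e\}$ and all $\eps>0$, there is an $\eps$-isometry into an $F$-separated set.

The first two lemmas are due to Ozawa \cite{Oza}, up to the twist. We include the proofs.

\begin{lma}\label{Toeplitz}
If $(G,\sigma)$ has separated isometries, then $A$ is completely selfless.
\end{lma}
\begin{proof}
Choose an $\eps$-isometry $T_i$ into an $F$-separated set for each pair $i=(F,\eps)$ with $\eps\leq1$. Let $\cU$ be a cofinal ultrafilter on the directed set of such pairs. Since $T_i^*u_fT_i=0$ for $f\in F$, we have $\lim_\cU\|T_i^*aT_i-\tau(a)\|=0$ for all $a\in A$.

Let $\mathcal T$ be the reduced free product of $(A,\tau)$ with the Toeplitz algebra $C^*(\ell)$ in its vacuum state. Then $\ell^*a\ell=\tau(a)$ for $a\in A$. Let $R\subseteq B(K)$ be a $C^*$-algebra, which we may assume unital, and put $E=\tau\otimes\mathrm{id}_R$. The relations $S^*bS=E(b)$, for $b\in A\otimes R$, hold both for $S=\ell\otimes1$ in $\mathcal T\otimes R$ and for $S=(T_i\otimes1)_i$ in $B(\ell^2(G)\otimes K)^\cU$.

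The first solution is universal, by the gauge-invariant uniqueness theorem for Toeplitz--Pimsner algebras \cite[Theorem~4.6.18]{BO}. Indeed, it admits a gauge action, and the elements $bSb'S^*b''$ annihilate $L^2(A,\tau)\otimes K$, on which $A\otimes R$ acts faithfully. Thus there is a $*$-homomorphism
\[
\mathcal T\otimes R\to B(\ell^2(G)\otimes K)^\cU
\]
that is diagonal on $A\otimes R$ and sends $\ell\otimes1$ to $(T_i\otimes1)_i$.

The subalgebra $C^*(A,\ell+\ell^*)$ is the reduced free product of $A$ and $B=C([-2,2])$ with the semicircular trace \cite{BD}. Since $(T_i+T_i^*)_i\in A^\cU$, the case $R=\CC$ gives a map $\theta\colon A*B\to A^\cU$, and the general case gives the required extensions of $\theta\otimes\mathrm{id}$. By \cite[Theorem~2]{Dyk}, a reduced free product of faithful traces is simple with a unique trace if one factor is diffuse abelian and the other is not $\CC$. Hence $\theta$ is injective and preserves the trace.
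\end{proof}

An infinite group $G$ has \emph{property PHP} if, for every finite $F\subseteq G$, every $\eps>0$ and all large $n$, there are $t_1,\ldots,t_n\in G$ and sets $C_i\subseteq D_i\subseteq G$ such that
\begin{itemize}
\item[(i)] the sets $aC_i$ and $at_i^{-1}D_i^c$, for $a\in F$ and $i\leq n$, are pairwise disjoint;
\item[(ii)] each point lies in $D_i\cup t_i^{-1}C_i^c$ for at most $\eps\sqrt n$ indices $i$.
\end{itemize}

\begin{lma}\label{PHP}
If $G$ has property PHP, then $(G,\sigma)$ has separated isometries for every $\sigma$.
\end{lma}
\begin{proof}
Apply the definition to $F\cup\{e\}$. The set $D=\bigcup_i(C_i\cup t_i^{-1}D_i^c)$ is $F$-separated. Put
\[
T=(2n)^{-1/2}\sum_i\big(P_{C_i}u_{t_i}+u_{t_i}^*P_{D_i^c}\big).
\]
The $2n$ summands have orthogonal ranges in $\ell^2(D)$, so
\[
0\leq1-T^*T=(2n)^{-1}\sum_i\big(P_{t_i^{-1}C_i^c}+P_{D_i}\big)\leq\eps .
\]
Moreover, $T+T^*=(2n)^{-1/2}\big(\sum_i(u_{t_i}+u_{t_i}^*)-L-L^*\big)$, where $L=\sum_iP_{D_i\setminus C_i}u_{t_i}$. By (ii) and the Schur test, $\|L\|\leq\eps\sqrt n$. Thus $T$ is a $\sqrt2\eps$-isometry into $D$.
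\end{proof}

Next we relate Powers averages to sparse sets. For $C\subseteq G$ and $t\in G$, put
\[
d_{t,n}(C)=\max_{y\in G}\frac1n\big|\{0\leq j<n:t^jy\in C\}\big| .
\]
If $G\setminus C$ is $\{f\}$-separated, then $\lambda(f)=P_C\lambda(f)+(1-P_C)\lambda(f)P_C$. The Cauchy--Schwarz inequality then gives Powers' estimate
\begin{equation}\label{Powers}
\Big\|\frac1n\sum_{j=0}^{n-1}\lambda(t^{-j}ft^j)\Big\|\leq2\,d_{t,n}(C)^{1/2}.
\end{equation}
We need a converse.

\begin{lma}\label{Cover}
Let $F\subseteq G\setminus\{e\}$ be finite, and assume that $\|\frac1n\sum_{j=0}^{n-1}\lambda(t^{-j}ft^j)\|\leq\alpha$ for all $f\in F$. Then there is $C\subseteq G$ such that $G\setminus C$ is $F$-separated and $d_{t,n}(C)\leq8|F|\alpha$.
\end{lma}
\begin{proof}
By taking unions, it suffices to treat $F=\{f\}$. Let $\nu$ be a finitely supported probability measure on $G$, and put
\[
m_\nu=\frac1n\sum_{j=0}^{n-1}t^j\nu,\qquad\xi=\Big(\sum_{|j|<n}t^j\nu\Big)^{1/2}\in\ell^2(G).
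\]
Then $\|\xi\|^2=2n-1$, and $\lambda(t^k)\xi\geq(nm_\nu)^{1/2}$ pointwise for $0\leq k<n$. Hence
\[
\langle\lambda(t^{-k}ft^k)\xi,\xi\rangle\geq n\sum_{z\in G}\min\{m_\nu(z),m_\nu(fz)\}.
\]
Averaging over $k$ shows that the last sum is at most $2\alpha$.

Consider the compact convex set
\[
\mathcal H=\{h\in[0,1]^G:h(z)+h(fz)\geq1\text{ for all }z\in G\}.
\]
It contains the indicator function of
\[
\{z:m_\nu(z)\leq m_\nu(fz)\}\cup\{z:m_\nu(z)\leq m_\nu(f^{-1}z)\},
\]
and this set has $m_\nu$-measure at most $4\alpha$. The pairing $(h,\nu)\mapsto\sum_zh(z)m_\nu(z)$ is affine in each variable and continuous in $h$. By the minimax theorem \cite{Fan}, one function $h\in\mathcal H$ makes it at most $4\alpha$ for all $\nu$. In particular, $\frac1n\sum_{j<n}h(t^jy)\leq4\alpha$ for every $y\in G$. Take $C=\{h\geq1/2\}$.
\end{proof}

For an $N\times N$ matrix $M$, let $\|M\|_{(r)}$ denote the largest norm of a principal submatrix of size at most $r$. We use the following inequality of Rudelson and Vershynin \cite{RV}; see \cite[Lemma~12.36]{FR}. There is an absolute constant $c_0$ such that, if $N\geq2$, the vectors $x_0,\ldots,x_{N-1}\in\CC^N$ have entries of modulus at most one, and the $\epsilon_k$ are independent uniform signs, then
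\begin{equation}\label{RV}
\mathbb E\Big\|\sum_k\epsilon_kx_kx_k^*\Big\|_{(r)}\leq c_0\sqrt r\,(\log N)^2\Big\|\sum_kx_kx_k^*\Big\|_{(r)}^{1/2}\qquad(r\geq1).
\end{equation}

\begin{lma}\label{Uncertainty}
For all $m\geq1$ and $\delta>0$ there is $\eta>0$ with the following property. If $t\in G$, $n\geq3$ and $C\subseteq G$ satisfy $d_{t,n}(C)\leq\eta(\log n)^{-4}$, then there are unitaries $w_0=1,w_1,\ldots,w_m$ in $C^*(u_t)$ such that
\[
\|P_Cw_l^*w_{l'}P_C\|\leq\delta\qquad\text{for }l\neq l'.
\]
\end{lma}
\begin{proof}
We may assume that $C\neq\emptyset$. Put $s=n\,d_{t,n}(C)$, $N=2n$ and $\zeta(x)=\exp(2\pi\ii x)$, and use $\zeta$ to identify $\RR/\ZZ$ with $\TT$. Call $J\subseteq\ZZ$ \emph{sparse} if it contains at most $s$ of any $n$ consecutive integers. Let $U$ be the shift on $\ell^2(\ZZ)$, and for $g\in C(\TT)$ put
\[
\rho(g)=\sup\{\|P_Jg(U)P_J\|:J\text{ sparse}\}.
\]

We first claim that $\|P_Cg(u_t)P_C\|\leq\rho(g)$. Applying the character $U\mapsto1$ of $C^*(U)$ shows that the left-hand side is at most
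\[
\|(P_C\otimes1)\,g(u_t\otimes U)\,(P_C\otimes1)\|.
\]
The space $\ell^2(G\times\ZZ)$ is the direct sum, over $y\in G$, of the subspaces with orthonormal bases $\big((u_t\otimes U)^j(\delta_y\otimes\delta_0)\big)_{j\in\ZZ}$. In such a basis, $u_t\otimes U$ is the untwisted shift, and $P_C\otimes1$ is the projection given by the sparse set $\{j:t^jy\in C\}$. This proves the claim.

\smallskip
For $\chi\in C_c^\infty(\RR)$ and an $N$-periodic sequence $a$, define
\[
g_{a,\chi}(\vartheta)=\sum_{k\in\ZZ}a_k\chi(N\vartheta-k).
\]
Its $j$-th Fourier coefficient is $\kappa_a(j)\widehat\chi(j/N)$, where $\kappa_a(j)=\frac1N\sum_{k=0}^{N-1}a_k\zeta(-jk/N)$. Let $K_a$ be the matrix $(\kappa_a(p-q))_{0\leq p,q<N}$. We claim that
\begin{equation}\label{Blocks}
\rho(g_{a,\chi})\leq c(\chi)\,\|K_a\|_{(4s)},
\end{equation}
with a constant that depends only on $\chi$.

Fix $\beta\in C_c^\infty(\RR)$ with $\beta=1$ on $[-1,1]$, and put $\varphi_r(x)=\beta(x)\widehat\chi(r+x)$ for $r\in\ZZ$. Since $\widehat\chi$ is a Schwartz function, $c(\chi):=\sum_r\|\widehat{\varphi_r}\|_1$ is finite. Cut $\ZZ$ into the blocks $[bN,(b+1)N)$. The $(b,b')$ block of $g_{a,\chi}(U)$ has entries $\kappa_a(p-q)\varphi_{b-b'}((p-q)/N)$. By Fourier inversion, it equals
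\[
\int_\RR\widehat{\varphi_{b-b'}}(v)\,\Delta_vK_a\Delta_v^*\,dv,\qquad\Delta_v=\operatorname{diag}\big(\zeta(pv/N)\big)_{0\leq p<N}.
\]
A sparse set $J$ has at most $2s$ points in each block. So the $(b,b')$ block of $P_Jg_{a,\chi}(U)P_J$ has norm at most $\|\widehat{\varphi_{b-b'}}\|_1\|K_a\|_{(4s)}$. Summing over the block diagonals gives \eqref{Blocks}.

Now $K_a=\frac1N\sum_ka_kx_kx_k^*$ with $x_k(p)=\zeta(-pk/N)$, and $\sum_kx_kx_k^*=N\cdot1$. Suppose that $a_k=c_k\epsilon_k$ for $0\leq k<N$, with fixed $c_k\in\{0,1\}$ and independent uniform signs $\epsilon_k$. Then \eqref{RV}, applied to the vectors $c_kx_k$, yields
\begin{equation}\label{Mean}
\mathbb E\|K_a\|_{(4s)}\leq c_0\sqrt{4s/N}\,(\log N)^2\leq6c_0\sqrt\eta .
\end{equation}

\smallskip
Fix a real function $\psi\in C_c^\infty(\RR)$, supported in $[-1,1]$, with $\sum_{k\in\ZZ}\psi(x-k)^2=1$. Put $\omega_k=1$ for even $k$ and $\omega_k=\ii$ for odd $k$. Take independent uniform signs $\epsilon_{l,k}$ for $1\leq l\leq m$ and $k\in\ZZ/N\ZZ$, and define
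\[
g_0=1,\qquad g_l(\vartheta)=\sum_{k\in\ZZ}\omega_k\epsilon_{l,k}\psi(N\vartheta-k).
\]
Only neighbouring translates of $\psi$ overlap, and $\overline{\omega_k}\omega_{k+1}=\pm\ii$. Therefore $|g_l|=1$.

For $l\geq1$, the real and imaginary parts of $g_l$ are of the form $g_{a,\psi}$ with $a$ as in \eqref{Mean}. For distinct $l,l'\geq1$, put $\psi'(x)=\psi(x)\psi(x-1)$ and expand the product to get
\[
\overline{g_l}\,g_{l'}=g_{a,\psi^2}+\ii\,g_{a',\psi'}+\ii\,g_{a'',\psi'}.
\]
Here $a_k=\epsilon_{l,k}\epsilon_{l',k}$, $a'_k=\pm\epsilon_{l,k}\epsilon_{l',k+1}$ and $a''_k=\pm\epsilon_{l,k+1}\epsilon_{l',k}$, where the signs $\pm$ are deterministic. Over one period, each of these three sequences consists of independent uniform signs.

The seminorm $\rho$ is invariant under complex conjugation. By \eqref{Blocks} and \eqref{Mean}, there is thus an absolute constant $c_1$ with $\mathbb E\rho(\overline{g_l}g_{l'})\leq c_1\sqrt\eta$ for all $l\neq l'$. Choose $\eta$ with $(m+1)^2c_1\sqrt\eta\leq\delta$. For some choice of signs, $\rho(\overline{g_l}g_{l'})\leq\delta$ for all $l\neq l'$. Take $w_l=g_l(u_t)$.
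\end{proof}

No rate is needed if the sparseness occurs along a subgroup that already has separated isometries.

\begin{lma}\label{Induce}
Let $\Lambda\leq G$, and assume that $(\Lambda,\sigma|_{\Lambda\times\Lambda})$ has separated isometries. Let $C\subseteq G$ and $0<\gamma\leq1$. Suppose that a finitely supported probability measure $\mu$ on $\Lambda$ satisfies $\mu(\{s:sy\in C\})\leq\gamma$ for all $y\in G$. Then there is a $4\sqrt\gamma$-isometry into $G\setminus C$.
\end{lma}
\begin{proof}
Let $\Sigma$ be the support of $\mu$, let $\Omega=\{\pm1\}^\Sigma$, and put $M=|\Omega|$. The elements $a_\omega=\sum_{s\in\Sigma}\omega(s)\mu(s)^{1/2}u_s$ satisfy
\[
\frac1M\sum_{\omega\in\Omega}a_\omega a_\omega^*=1 .
\]
Since $\Lambda$ is infinite, we can choose $g_\omega\in\Lambda$ such that the products $sg_\omega$, for $(s,\omega)\in\Sigma\times\Omega$, are distinct. By assumption, there is a set $D_0\subseteq\Lambda$ whose translates $sg_\omega D_0$ are pairwise disjoint, together with a $\gamma M^{-1/2}$-isometry $T_0$ into $D_0$ on $\ell^2(\Lambda)$.

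Let $Y$ be a set of representatives for the cosets $\Lambda y$. The unitary $\delta_h\otimes\delta_y\mapsto u_h\delta_y$ from $\ell^2(\Lambda)\otimes\ell^2(Y)$ to $\ell^2(G)$ carries $u_h\otimes1$ to $u_h$ for $h\in\Lambda$, and it carries $P_{D_0}\otimes1$ to $P_{D_0Y}$. We may therefore view $T_0$ as a $\gamma M^{-1/2}$-isometry into $D_0Y$ on $\ell^2(G)$. Put
\[
T_\omega=u_{g_\omega}T_0u_{g_\omega}^*,\qquad T'=M^{-1/2}\sum_\omega a_\omega T_\omega a_\omega^* .
\]
The operators $u_sT_\omega$ have ranges in the pairwise disjoint sets $sg_\omega D_0Y$. For every $Z\subseteq G$, it follows that
\[
T'^*P_ZT'=\frac1M\sum_\omega a_\omega T_\omega^*\Big(\sum_s\mu(s)P_{s^{-1}Z}\Big)T_\omega a_\omega^* .
\]
Taking $Z=G$ gives $\|T'^*T'-1\|\leq\gamma$, and taking $Z=C$ gives $\|P_CT'\|^2\leq2\gamma$. Further,
\[
T'+T'^*=M^{-1/2}\sum_\omega a_\omega(T_\omega+T_\omega^*)a_\omega^* .
\]
Replacing each $T_\omega+T_\omega^*$ by a self-adjoint approximant in $A$ shows that $\dist(T'+T'^*,A)\leq\gamma$. So $T=(1-P_C)T'$ satisfies $\|T^*T-1\|\leq3\gamma$ and $\dist(T+T^*,A)\leq\gamma+2\sqrt{2\gamma}$. Both bounds are at most $4\sqrt\gamma$.
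\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Lemma~\ref{Toeplitz}, it suffices to show that $(G,\sigma)$ has separated isometries. If $G$ were finite or abelian, all averages in the statement would have norm one. So $G$ is infinite and nonabelian, and it contains an element $g$ with $g^2\neq e$.

Let $F\subseteq G\setminus\{e\}$ be finite and let $0<\eps\leq1$. We may assume that $g,g^2\in F$. Choose $m\geq25/\eps^2$, let $\eta$ be given by Lemma~\ref{Uncertainty} for $m$ and $\delta=m^{-2}$, and put $\gamma=\min\{\eta,\eps^2/16\}$. Apply the hypothesis to $F$ and $\gamma/(8|F|)$ to obtain $t$ and $n$. Then apply Lemma~\ref{Cover} to obtain a set $C$ whose complement $D$ is $F$-separated.

In case (b), we have $d_{t,n}(C)\leq\gamma$. Lemmas~\ref{PHP} and~\ref{Induce}, with $\mu=\frac1n\sum_{j<n}\delta_{t^j}$, give an $\eps$-isometry into $D$.

In case (a), we have $d_{t,n}(C)\leq\eta(\log n)^{-4}$. Let $w_0=1,w_1,\ldots,w_m\in A$ be the unitaries from Lemma~\ref{Uncertainty}, and write $P=P_C$ and $Q=P_D$. All sums below run over $1\leq l\leq m$. We have
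\begin{equation}\label{Sum}
\Big\|\sum_lw_lPw_l^*\Big\|=\big\|(Pw_l^*w_{l'}P)_{l,l'}\big\|\leq1+m\delta\leq2 .
\end{equation}
Put $H=(u_g+u_g^*)/\sqrt2$ and $V=HQ$. Since $D$ is $\{g,g^2\}$-separated, we have $QHQ=0$ and $QH^2Q=Q$. Therefore
\[
V=PV,\qquad V^*V=Q,\qquad H=V+V^*+PHP .
\]
Define
\[
T'=m^{-1/2}\sum_lw_lVw_l^* .
\]

In $T'^*T'$, each off-diagonal term $m^{-1}w_lV^*(Pw_l^*w_{l'}P)Vw_{l'}^*$ has norm at most $\delta/m$. The diagonal terms add up to $1-m^{-1}\sum_lw_lPw_l^*$. With \eqref{Sum}, we get $\|T'^*T'-1\|\leq3/m$.

Next, $m^{-1/2}\sum_lw_lHw_l^*$ belongs to $A$, and it differs from $T'+T'^*$ by
\[
m^{-1/2}\sum_lw_lPHPw_l^* .
\]
Since $-\sqrt2P\leq PHP\leq\sqrt2P$, the estimate \eqref{Sum} gives $\dist(T'+T'^*,A)\leq2\sqrt2\,m^{-1/2}$.

Finally, $\|Pw_lV\|=\|Pw_0^*w_lPV\|\leq\delta$, so $\|PT'\|\leq m^{-3/2}$. It follows that $QT'$ is a $5m^{-1/2}$-isometry into $D$, and $5m^{-1/2}\leq\eps$.
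\end{proof}

Let $z$ be a generator of $\ZZ$. Following \cite[Definition~3.1]{AKP}, a nontrivial group $G$ is \emph{inner $C^*$-selfless} if the diagonal embedding of $C^*_\red(G)$ into some ultrapower extends to an embedding of $C^*_\red(G*\ZZ)$ that sends $\lambda(z)$ to $(\lambda(t_i))_i$, for some elements $t_i\in G$.

\begin{cor}\label{Inner}
Let $G$ be a countable group and let $\sigma\in Z^2(G,\TT)$.
\begin{itemize}
\item[(i)] If $G$ is inner $C^*$-selfless, then $C^*_\red(G,\sigma)$ is completely selfless.
\item[(ii)] If $G/K$ is inner $C^*$-selfless for a finite normal subgroup $K$, then $C^*_\red(G,\sigma)$ is pure and has stable rank one.
\end{itemize}
\end{cor}
\begin{proof}
(i) Let $C\subseteq G*\ZZ$ be the set of reduced words that do not begin with a nonzero power of $z$. Its complement is $(G\setminus\{e\})$-separated, and the translates $z^jC$ are pairwise disjoint. By \eqref{Powers},
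\[
\Big\|\frac1n\sum_{j=0}^{n-1}\lambda(z^{-j}fz^j)\Big\|\leq\frac2{\sqrt n}\qquad(f\in G\setminus\{e\}).
\]
Given $F$ and $\eps$, choose $n\geq3$ with $3/\sqrt n\leq\eps(\log n)^{-4}$. Then condition (a) of Theorem~\ref{ThmA} holds with $t=t_i$, for all $i$ in some member of the ultrafilter.

(ii) As shown in the proof of \cite[Theorem~B]{RTV}, the algebra $C^*_\red(G,\sigma)$ is a finite direct sum of matrix algebras over reduced twisted group $C^*$-algebras of finite-index subgroups of $G/K$. These subgroups are inner $C^*$-selfless by \cite[Lemma~3.7]{AKP}, so their twisted algebras are selfless by (i). They are thus simple with stable rank one and strict comparison \cite[Theorem~3.1]{Rob25}, and pure \cite[Theorem~5.13]{APTV}. Pureness and stable rank one pass to matrix algebras and finite direct sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Lemma~\ref{PHP} or the proof of Theorem~\ref{ThmA}, the pair $(\Lambda,\sigma|_{\Lambda\times\Lambda})$ has separated isometries. Let $X$ be the space in the statement, and fix $x_0\in X$. Let $F\subseteq G\setminus\{e\}$ be finite and let $0<\gamma\leq1$.

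By freeness, $x_0$ has an open neighbourhood $O$ with $fO\cap O=\emptyset$ for all $f\in F$. Choose a continuous function $\varphi\colon X\to[0,1]$ with $\varphi(x_0)=0$ and $\varphi=1$ outside $O$. Since the action of $\Lambda$ is minimal and strongly proximal, $\delta_{x_0}$ lies in the closure of $\Lambda\nu$ for every probability measure $\nu$ on $X$. Thus $\inf_{s\in\Lambda}\int\varphi(sx)\,d\nu(x)=0$. By the minimax theorem, there is a finitely supported probability measure $\mu$ on $\Lambda$ with
\[
\sum_s\mu(s)\varphi(sx)\leq\gamma\qquad\text{for all }x\in X .
\]
The set $C=\{y\in G:yx_0\notin O\}$ satisfies the assumption of Lemma~\ref{Induce}, and its complement is $F$-separated. As $\gamma$ was arbitrary, $(G,\sigma)$ has separated isometries, and Lemma~\ref{Toeplitz} applies.
\end{proof}

\begin{cor}\label{Commensurated}
Let $\Lambda$ be a commensurated subgroup of $G$ such that every element of $G\setminus\{e\}$ has infinitely many $\Lambda$-conjugates. If $\Lambda$ has property PHP or is inner $C^*$-selfless, then $C^*_\red(G,\sigma)$ is completely selfless for every $\sigma\in Z^2(G,\TT)$.
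\end{cor}
\begin{proof}
In both cases $\Lambda$ is $C^*$-simple. In the second case it satisfies the hypothesis of Theorem~\ref{ThmA}, by the proof of Corollary~\ref{Inner}(i). Li and Scarparo \cite[Section~3]{LS} show that the action of a commensurated subgroup on its Furstenberg boundary extends to the ambient group. They also show that the extended action is free if the subgroup is $C^*$-simple and the stated condition on conjugates holds. Now apply Theorem~\ref{ThmB}.
\end{proof}

\begin{exa}\label{ExComm}
Let $\Lambda$ have property PHP. For instance, $\Lambda$ may be any countable acylindrically hyperbolic group with trivial finite radical, or any nontrivial countable linear group with trivial amenable radical. Since $\Lambda$ is icc, it embeds by conjugation as a commensurated subgroup of its abstract commensurator $\Comm(\Lambda)$. An element of $\Comm(\Lambda)$ with finitely many $\Lambda$-conjugates is the identity on a finite-index subgroup of $\Lambda$, and hence is trivial. So Corollary~\ref{Commensurated} applies to every group $G$ with $\Lambda\leq G\leq\Comm(\Lambda)$.
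\end{exa}

The last example gives a dynamical criterion that needs neither proximality nor north--south dynamics. It is related to the singular subgroups of Boutonnet and Carderi \cite{BC}.

\begin{exa}
Let $G$ be nontrivial. Suppose that for every finite $F\subseteq G\setminus\{e\}$ there are a nonempty compact Hausdorff $G$-space $X$, an element $t$ of a nonabelian free subgroup of $G$, and a closed set $Z\subseteq X$ such that $Z$ carries every $t$-invariant probability measure and $fZ\cap Z=\emptyset$ for all $f\in F$.

Choose an open set $O\supseteq Z$ with $fO\cap O=\emptyset$ for $f\in F$. Fix $x_0\in X$, and put $C=\{y\in G:yx_0\notin O\}$. Then $d_{t,n}(C)\to0$, since otherwise a limit of orbit averages would be a $t$-invariant measure giving positive mass to $X\setminus O$. By \eqref{Powers}, condition (b) of Theorem~\ref{ThmA} holds. Hence all reduced twisted group $C^*$-algebras of $G$ are completely selfless.
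\end{exa}

\end{document}
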